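# Gluing cycles: a short proof that Independent Set is hard to approximate in H-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, Feldmann, Rai and Rzążewski proved parameterized lower bounds for Independent Set in two classes of graphs with forbidden induced subgraphs, using a separate reduction for each class. We give one short reduction, with a single adjacency rule, that proves the same bounds in the intersection of the two classes. This also answers a question of theirs.

## 1. Introduction

For a fixed $s\ge5$, let $\mathcal G_s$ be the class of graphs that contain none of the following as an induced subgraph:

- the star $K_{1,4}$;
- a cycle of length between $4$ and $s$;
- a tree with two vertices of degree at least $3$ at distance at most $s$.

Given an $n$-vertex graph $G$ and an integer $k$, a *$\beta$-approximation algorithm* either correctly reports that $\alpha(G)<k$ or finds an independent set of size at least $k/\beta$.

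**Theorem 1.** *Fix $s\ge 5$. For every computable function $f$, Independent Set on $\mathcal G_s$ has*

- *(a) no exact algorithm with running time $f(k)\,n^{o(k/\log k)}$, under ETH;*
- *(b) no $\beta$-approximation with running time $f(k)\,n^{O(1)}$, under deterministic Gap-ETH;*
- *(c) no $\beta$-approximation with running time $f(k)\,n^{o(\sqrt k)}$, under randomized Gap-ETH.*

*In (b) and (c), $\beta>1$ is a constant independent of $f$.*

Gap-ETH states that, for some $\delta>0$, no $2^{o(N)}$-time algorithm distinguishes satisfiable $N$-variable 3-CNF formulas from those in which every assignment falsifies at least a $\delta$ fraction of the clauses. The two versions refer to deterministic and randomized algorithms.

### Previous results

Bonnet, Bousquet, Charbit, Thomassé and Watrigant [3] proved that the exact problem is W[1]-hard on $\mathcal G_s$. They reduce from Grid Tiling, using a tile gadget with a central cycle, four paths and three adjacency rules. Their result gives no approximation gap.

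The main theorem of Dvořák, Feldmann, Rai and Rzążewski [6, Theorem 5] states (a)–(c) for two larger classes:

1. graphs with no induced $K_{1,4},C_5,\dots,C_s$;
2. graphs with no induced $K_{1,5},C_4,\dots,C_s$ and none of the trees above.

Its proof uses two constructions, five kinds of cliques, four adjacency rules and ten claims. I know of no later proof. The authors ask for a uniform reduction that excludes $K_{1,4}$ and $C_4,\dots,C_s$ simultaneously.

### What is new

Both classes contain $\mathcal G_s$. So Theorem 1 implies their theorem in full and answers their question.

From [3, 6] I keep the idea that inequalities around a directed cycle of cliques force equality. From [6] I also keep the use of one cycle per variable.

The new step is to represent a constraint by **gluing two cycles along a path that carries the sum of their values**. An assignment then becomes a circulation, and conservation of flow excludes $K_{1,4}$. No tile gadgets, edge-cycles or equality gadgets are needed. The whole reduction and its verification are in Section 2.

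We start from the same lower bounds for constraint satisfaction as [6]. For the two gap bounds, [6] relies on the agreement-testing results [5, 9]. The appendix derives these bounds directly. The only substantial outside results we need are therefore Marx's theorem and the existence of explicit expanders.

## 2. The reduction

A *CSP* $\Gamma$ is a loopless multigraph without isolated vertices. Its vertices are *variables*, each with a domain of at most $q$ values. Its $m$ edges are *constraints*, each listing the allowed pairs of values. Let $\operatorname{unsat}(\Gamma)$ be the least number of constraints violated by an assignment. Call $\Gamma$ *$\Delta$-sparse* if its graph is simple and bipartite, with maximum degree at most $\Delta$.

**Lemma 2.** *Let $\Gamma$ be $\Delta$-sparse and put $k=(3s+2)m$. In polynomial time one can construct a graph $G\in\mathcal G_s$ with at most $kq^2$ vertices such that*
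$$\alpha(G)\le k-\operatorname{unsat}(\Gamma)/\Delta^2,$$
*and $\alpha(G)=k$ if $\Gamma$ is satisfiable.*

### Construction

Call the two sides of $\Gamma$ *left* and *right*. Rename the values so that left variables take values in $\{0,q,\dots,(q-1)q\}$ and right variables take values in $\{0,1,\dots,q-1\}$.

For each variable $v$, take a directed cycle $C_v$ with $2\deg(v)$ arcs. Assign alternate arcs of $C_v$ to the constraints at $v$, one arc to each. For each constraint $uv$, identify its arc in $C_u$ with its arc in $C_v$, tail with tail and head with head. This gives $2m$ nodes, all of degree $3$, and $3m$ arcs.

Now subdivide every arc with $s$ new nodes. Call the resulting digraph $D$, and keep the name $C_v$ for the subdivided cycles. Then $D$ has $k$ nodes. Ignoring directions:

> $D$ has maximum degree $3$ and no cycle of length at most $s$. Any two nodes of degree $3$ are at distance more than $s$.

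Every node lies either on one cycle $C_v$, or on exactly two cycles $C_u,C_v$, where $uv$ is a constraint. A *state* at a node $x$ is an assignment $a$ of values to these one or two variables. If there are two, it must satisfy their constraint. The *load* that $a$ puts on an arc $e$ incident with $x$ is
$$a(e)=\sum_{v\,:\,e\in C_v}a(v).$$

```
C_u -- a(u) -->\                       /-- a(u) --> C_u
                o---- a(u) + a(v) --->o
C_v -- a(v) -->/                       \-- a(v) --> C_v
```

Each cycle $C_v$ through $x$ enters it once and leaves it once, so
$$\sum_{e\text{ into }x}a(e)=\sum_{e\text{ out of }x}a(e).\tag{1}$$

The graph $G$ consists of disjoint cliques $K_x$, one for each node $x$. The vertices of $K_x$ are the states at $x$. All other edges come from one rule: for each arc $e$ from $x$ to $y$,
$$a\in K_x\text{ and }b\in K_y\text{ are adjacent}\iff a(e)>b(e).\tag{2}$$
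Clearly $G$ has at most $kq^2$ vertices and can be built in polynomial time.

### The independence number

A satisfying assignment restricts to a state at every node. The states at the two ends of an arc put the same load on it, so these $k$ states form an independent set.

Conversely, let $I$ be any independent set. It chooses one state at each of $|I|$ nodes and *misses* the other $k-|I|$ nodes. Call a variable *full* if no node of its cycle is missed. Call a right variable *good* if it and all its neighbours in $\Gamma$ are full.

Consider an arc $e$ on the cycle of a full variable, with chosen states $a$ at its tail and $b$ at its head. By (2), $a(e)\le b(e)$.

- For a full left variable $u$, rounding both loads down to a multiple of $q$ gives $a(u)\le b(u)$. This holds all around $C_u$, so the chosen states agree on $u$.
- For a good right variable $v$, any left summand in the two loads belongs to a full neighbour, so it cancels. Thus $a(v)\le b(v)$ all around $C_v$, and the chosen states agree on $v$.

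Give these variables their agreed values, and give the others arbitrary values. Every constraint $uv$ with $v$ good is satisfied, because the state chosen at a common node of $C_u$ and $C_v$ satisfies it.

A missed node prevents at most $\Delta$ right variables from being good. Indeed, if it lies on a left cycle $C_u$, it affects only the neighbours of $u$; otherwise it affects just one variable. Each right variable is in at most $\Delta$ constraints. Hence
$$\operatorname{unsat}(\Gamma)\le\Delta^2\,(k-|I|).$$

### The forbidden subgraphs

**Stars.** We show that a vertex $a\in K_x$ has at most $\deg_D(x)\le3$ pairwise nonadjacent neighbours.

Suppose it has more. Then they consist of one vertex $b\in K_x$ and, for every arc $e$ at $x$, one vertex $c_e$ in the clique at the other end of $e$. Each $c_e$ is adjacent to $a$ but not to $b$, so (2) gives
$$a(e)<c_e(e)\le b(e)\ \text{ if $e$ enters $x$},\qquad a(e)>c_e(e)\ge b(e)\ \text{ if $e$ leaves $x$}.$$
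Arcs of both kinds exist. So $a$ has less inflow than $b$ and more outflow than $b$, contradicting (1).

**Trees.** Suppose distinct vertices $a\in K_x$ and $b\in K_y$ have degree at least $3$ in an induced tree and are at distance at most $s$ in it. By the bound on stars, $x$ and $y$ have degree $3$. Their distance in $D$ is at most $s$, so $x=y$ and $ab$ is an edge.

Take two further neighbours of $a$ in the tree, and two of $b$. Since the tree is induced, these four vertices are distinct, pairwise nonadjacent and outside $K_x$. But they lie in the three cliques next to $K_x$, a contradiction.

**Cycles.** Suppose $Z$ is an induced cycle of length between $4$ and $s$. The nodes whose cliques meet $Z$ induce a connected subgraph of $D$ with between $2$ and $s$ nodes. This subgraph is therefore a tree. Let $x$ be a leaf of it, with neighbour $y$.

By (2), the neighbourhoods in $K_y$ of any two vertices of $K_x$ are nested. So two vertices of $Z\cap K_x$ would have nested closed neighbourhoods in $Z$, which is impossible in a cycle of length at least $4$. Hence $Z$ has just one vertex in $K_x$. Its two neighbours on $Z$ then lie in the clique $K_y$, giving a triangle, a contradiction.

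Thus $G\in\mathcal G_s$, and Lemma 2 is proved. ∎

*Remark.* The case $x=y$ for trees is not treated in the arXiv version of [6], and it does occur there. In the first construction of that paper, two variable cycles cross in a single clique with four neighbouring cliques. Suppose all pairs are allowed, and take two vertices of that clique, one smaller than the other in both coordinates. One has private neighbours in the two successor cliques, and the other in the two predecessor cliques. These six vertices induce a forbidden tree. Gluing along a path removes this problem too.

## 3. Proof of Theorem 1

We use the following known lower bounds.

**Proposition 3.** *There is a constant $\Delta$ such that the following hold for $\Delta$-sparse CSPs and every computable $f$.*

- *(a) Under ETH, satisfiability cannot be decided in time $f(m)\,q^{o(m/\log m)}$.*
- *(b) Under deterministic Gap-ETH, the cases $\operatorname{unsat}(\Gamma)=0$ and $\operatorname{unsat}(\Gamma)\ge\varepsilon m$ cannot be distinguished in time $f(m)\,q^{O(1)}$.*
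- *(c) Under randomized Gap-ETH, they cannot be distinguished in time $f(m)\,q^{o(\sqrt m)}$.*

*In (b) and (c), $\varepsilon>0$ is a constant independent of $f$.*

Part (a) is Marx's theorem [10]. It is stated in this form, for 3-regular bipartite graphs, in [7, Theorem 1.4]. Parts (b) and (c) are proved in the appendix.

Apply Lemma 2. Then $\alpha(G)\ge k$ if and only if $\Gamma$ is satisfiable. If $\operatorname{unsat}(\Gamma)\ge\varepsilon m$, then
$$\alpha(G)\le(1-\gamma)k<\frac{k}{1+\gamma},\qquad\text{where }\gamma=\frac{\varepsilon}{(3s+2)\Delta^2}.$$
So an exact algorithm decides satisfiability, and a $(1+\gamma)$-approximation distinguishes the two gap cases.

We have $k=(3s+2)m$ and $n\le kq^2$. A running time $f(k)\,n^{g(k)}$ with $g(k)=O(k)$ therefore becomes $f'(m)\,q^{2g(k)+O(1)}$ for a computable $f'$. Each part of Theorem 1 now follows from the corresponding part of Proposition 3. ∎

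*Remark.* Since $k$ is linear in $m$, stronger CSP bounds transfer as well. Bafna, Karthik and Minzer [1] show under ETH that, for some $C$, no $q^{r/\log^C r}$-time algorithm distinguishes satisfiable CSPs with $r$ variables and $O(r)$ constraints from those in which at most half the constraints can be satisfied. Step 2 of the appendix and Lemma 2 give $k=\Theta(r)$ and $n\le q^{O(\log r)}$. So ETH alone excludes a $\beta$-approximation on $\mathcal G_s$ running in time $n^{k/\log^{C+2}k}$ for large $k$, for some $\beta>1$. Theorem 1 does not use this result.

## Appendix. Proof of Proposition 3(b) and (c)

The methods here are standard. Step 1 is a variant of the folklore clause-grouping argument (see [2, Appendix A]). Step 2 is the expander replacement of Papadimitriou and Yannakakis [11], also used in [4, 8].

**Step 1: grouping.** Take a Gap-ETH instance with $N$ variables, $M$ clauses and gap $\delta$, and an integer $\ell\le N$. Split the variables into $\ell$ *blocks* of size at most $\lceil N/\ell\rceil$. Split the clauses into $p$ *groups*, each involving $O(N/\ell)$ variables, as follows.

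- For (b), group the clauses by the blocks that contain their variables. Here $p=\ell^3$.
- For (c), first replace the formula by $\lceil 8N/\delta\rceil$ of its clauses, sampled uniformly and independently. A satisfiable formula stays satisfiable. In the other case, Chernoff's bound shows that a fixed assignment falsifies less than a $\delta/2$ fraction of the sample with probability at most $e^{-N}$. So the sample has gap $\delta/2$ with probability at least $1-(2/e)^N$. Update $M$ and $\delta$, and split the clauses evenly into $p=\ell$ groups.

Create a CSP variable $Y_i$ ranging over assignments to the variables of group $i$, and a CSP variable $Z_j$ ranging over assignments to block $j$. Let $w_{ij}$ count the clauses of group $i$ that contain a variable of block $j$. Add $\lceil p\ell\,w_{ij}/M\rceil$ copies of the constraint

> $Y_i$ satisfies all clauses of group $i$ and agrees with $Z_j$ on their common variables.

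Since $M\le\sum w_{ij}\le3M$, there are between $p\ell$ and $4p\ell$ constraints.

If the formula is satisfiable, so is the CSP. Otherwise, any values of the $Z_j$ form an assignment that falsifies at least $\delta M$ clauses. Each such clause is counted in some $w_{ij}$ whose constraint is violated. So at least $\delta p\ell$ constraints are violated. Discard any isolated variables.

**Step 2: making a CSP sparse.** We use explicit expanders in the following form (see [4, Section 2], and repeat edges if necessary). For some constant $d$ and every $r$, one can construct in polynomial time a loopless $r$-vertex multigraph of maximum degree at most $d$ in which at least $2|S|$ edges leave every set $S$ of at most $r/2$ vertices.

Replace each variable of degree $r$ by $r$ copies, one for each of its constraints. Join the copies by equality constraints along such an expander.

This does not change $\operatorname{unsat}$. To see this, take any assignment and reset all copies of a variable to a most frequent value among them. The copies that held any one other value form a set $S$ of size at most $r/2$, and at least $2|S|$ violated equalities left $S$. Each equality is counted at most twice. So resetting $t$ copies repairs at least $t$ equalities and breaks at most $t$ other constraints.

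Next, replace each constraint $(u,v)\in R$ by a new variable $z=(z_1,z_2)$ and the two constraints "$z\in R$ and $z_1=u$" and "$z_2=v$". This also preserves $\operatorname{unsat}$. The result is $\Delta$-sparse for $\Delta=\max(d+1,3)$. The number of constraints has grown by at most a constant factor, and the domain size has at most been squared.

**Step 3: running time.** We now have $m=\Theta(p\ell)$, $q=2^{O(N/\ell)}$ and a constant gap $\varepsilon>0$. In case (c), $m=\Theta(\ell^2)$. Since $f$ is computable, we can let $\ell=\ell(N)$ tend to infinity slowly enough that $f(m)=O(N)$. The construction takes time $2^{o(N)}$. An algorithm as in (b) or (c) would then take time $f(m)\,q^{o(\ell)}=2^{o(N)}$, contradicting the corresponding version of Gap-ETH. ∎
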